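\documentclass[aps,pra,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,citecolor=red,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\Pas}{\mathcal P}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\!\langle #1|}

\begin{document}

\title{Sharp separable bounds on randomized daemonic ergotropy in arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the measurement that assists work extraction is drawn at random, entangled states outperform classically correlated ones. The separable benchmark for this task has so far been determined only for two qubits. We bound it for every system dimension, auxiliary dimension, Hamiltonian and marginal: no separable state has an average gain above $\sum_m\lambda_m(\epsilon_m-\bar\epsilon_m)$, where $\lambda_m$ are the decreasing eigenvalues of the marginal, $\epsilon_m$ the increasing energies, and $\bar\epsilon_m$ the mean of the lowest $m$ energies. The bound is attained for every flat marginal whose rank fits in the auxiliary, and it gives the optimal separable fraction of the maximal gain for each Hamiltonian. The factor-two advantage of entanglement survives in all dimensions for equally spaced levels, while other spectra give advantages as large as $d/\ln d$. For a qubit system we obtain the exact separable optimum for every marginal and every auxiliary dimension, classify all states with fluctuation-free gain, and show that the separable ones among them reach at most one third of the maximum. Finally, for equally spaced levels we bound the gain at each Schmidt number, with a bound that is sharp to within a quarter of an energy quantum.
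\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Correlations change the amount of work that a quantum system can deliver. For cyclic unitary processes the relevant quantity is the ergotropy \cite{Allahverdyan}, and the gap between its global and local values can reveal entanglement \cite{Perarnau,Alimuddin}. Daemonic ergotropy \cite{Francica} uses correlations without any joint operation: an auxiliary $A$ is measured, and the outcome selects the unitary applied to the system $S$. If the measurement may be optimized, quantum-classical (qc) states already achieve the largest value compatible with a given marginal of $S$ \cite{Bernards}.

Roy, Halder, Guha and Jeong \cite{Roy} recently showed that the situation changes when the measurement basis is Haar random. For a qubit auxiliary, they proved that qc states collect at most half of the maximal gain and that any positive gain of such a state fluctuates with the basis. Pure entangled states of two qubits collect all of it without fluctuations. For two qubits they also found the exact optimum over separable states and classified the fluctuation-free states. Higher-dimensional auxiliaries were left open. Their separable bound relies on a description of the extreme entanglement-breaking channels \cite{Ruskai} that is special to qubits, so it gives no entanglement criterion once either party is larger.

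Related separations are known in other tasks. Steering gives an advantage in work extraction games \cite{Beyer}, and this advantage can grow with the dimension when the Hamiltonian is adapted to the measurement setting and outcome \cite{Biswas}. Work fluctuations under random local unitaries can bound the Schmidt number \cite{Imai}. These results do not bound the randomized daemonic ergotropy (RDE) of Ref.~\cite{Roy}, in which the Hamiltonian is fixed and the extracting unitary is optimal for each outcome.

In this work, we bound the RDE of all separable states in all finite dimensions. The bound is an explicit function of the spectra of the marginal and the Hamiltonian, and a classically correlated state attains it for flat marginals. It determines the best constant that can replace $1/2$ for each Hamiltonian. That constant equals $1/2$ whenever the level spacings do not increase, and it can be as large as $1-1/d_S$.

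We then treat a qubit system with an auxiliary of any dimension. We show that the two-qubit optimum of Ref.~\cite{Roy} remains exact, and we find the largest gain that a separable state can deliver without fluctuations. Lastly, we go beyond separability and bound the gain in terms of the Schmidt number.

The article is organized as follows. Section~\ref{sec:rde} recalls the framework and gives two reductions. Section~\ref{sec:sep} establishes the separable benchmark. Section~\ref{sec:ent} quantifies the advantage of entanglement and classifies fluctuation-free gains. Section~\ref{sec:cert} concerns the certification of entanglement and its dimension, and Sec.~\ref{sec:con} concludes. The longer proofs are in the appendices.

\section{Randomized Daemonic Ergotropy}
\label{sec:rde}

Let $\rho^{SA}$ be a state on $\mathbb C^{d_S}\otimes\mathbb C^{d_A}$. The Hamiltonian $H\neq0$ of $S$ has levels $0=\epsilon_1\le\dots\le\epsilon_{d_S}$. The marginal $\rho^S$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_{d_S}$, and we put $\lambda_{d_S+1}=0$. We call $\rho^S$ \emph{flat} if its nonzero eigenvalues are equal.

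For an operator $\sigma\ge0$ on $S$ with eigenvalues $\nu_1\ge\nu_2\ge\cdots$, the passive energy is
\begin{equation}
\Pas(\sigma)=\min_U\Tr(U\sigma U^\dagger H)=\sum_k\epsilon_k\nu_k ,
\end{equation}
and the ergotropy is $\Tr(\sigma H)-\Pas(\sigma)$. The function $\Pas$ depends only on the spectrum and is positively homogeneous. As a minimum of linear functions, it is superadditive: $\Pas(\sigma+\sigma')\ge\Pas(\sigma)+\Pas(\sigma')$. For a vector $\psi$ of $A$, write $\sigma_\psi=\bra\psi\rho^{SA}\ket\psi$ for the unnormalized conditional state of $S$.

\begin{definition}[Gain and fluctuation \cite{Roy}]
Measuring $A$ in an orthonormal basis $\Pi=\{\psi_i\}$ increases the mean ergotropy of $S$ by
\begin{equation}
\Delta E_D(\Pi)=\Pas(\rho^S)-\sum_i\Pas(\sigma_{\psi_i}).
\end{equation}
The randomized gain $\Delta E_D$ and the fluctuation $\mathcal F_D$ are the mean and the standard deviation of $\Delta E_D(\Pi)$ over Haar-random bases.
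\end{definition}

The gain is at most
\begin{equation}
\Delta E_D^{\max}:=\Pas(\rho^S)=\sum_m\lambda_m\epsilon_m .
\end{equation}
Every purification of $\rho^S$ attains this value in every basis, because its conditional states are pure \cite{Vigneshwar,Roy}.

\begin{lemma}[Gaussian form]
\label{lem:gauss}
Let $g\in\mathbb C^{d_A}$ have independent standard complex Gaussian entries, with $\E|g_i|^2=1$. Then
\begin{equation}
\Delta E_D=\Pas(\rho^S)-\E\,\Pas(\sigma_g).
\end{equation}
In particular, embedding $A$ in a larger space does not change $\Delta E_D$.
\end{lemma}
\begin{proof}
Each vector of a Haar-random basis is a uniform unit vector $\psi$, so the mean of $\sum_i\Pas(\sigma_{\psi_i})$ is $d_A\,\E\Pas(\sigma_\psi)$. Now $g=\|g\|\psi$ with independent factors, $\E\|g\|^2=d_A$, and $\Pas(\sigma_g)=\|g\|^2\Pas(\sigma_\psi)$.
\end{proof}

The second reduction allows us to work with flat marginals. For $m\le\operatorname{rank}\rho^S$, let $P_m$ project onto the first $m$ vectors of a fixed ordered eigenbasis of $\rho^S$. With the inverse taken on the support, define
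\begin{equation}
\begin{split}
J_m&=\big[P_m(\rho^S)^{-1/2}\otimes\I\big]\rho^{SA}\big[(\rho^S)^{-1/2}P_m\otimes\I\big],\\
\Lambda_m&=\bra gJ_m\ket g .
\end{split}
\label{eq:Jm}
\end{equation}
Then $\Tr_AJ_m=P_m$. Since $J_m$ is obtained by a local filter, it is separable if $\rho^{SA}$ is, and its Schmidt number is no larger than that of $\rho^{SA}$.

\begin{lemma}[Reduction to flat marginals]
\label{lem:flat}
For every state and every $g$,
\begin{equation}
\Pas(\sigma_g)\ge\sum_{m\le\operatorname{rank}\rho^S}(\lambda_m-\lambda_{m+1})\,\Pas(\Lambda_m).
\end{equation}
\end{lemma}
\begin{proof}
Put $\Lambda=(\rho^S)^{-1/2}\sigma_g(\rho^S)^{-1/2}$. The operator $\sigma_g$ has the same spectrum as
\[
\Lambda^{1/2}\rho^S\Lambda^{1/2}=\sum_m(\lambda_m-\lambda_{m+1})\,\Lambda^{1/2}P_m\Lambda^{1/2}.
\]
Each $\Lambda^{1/2}P_m\Lambda^{1/2}$ has the same spectrum as $P_m\Lambda P_m=\Lambda_m$. Superadditivity completes the proof.
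\end{proof}

\section{The separable benchmark\\ in arbitrary dimensions}
\label{sec:sep}

The benchmark is expressed through the running means of the energy levels,
\begin{equation}
\bar\epsilon_m=\frac{\epsilon_1+\dots+\epsilon_m}{m}.
\end{equation}

\begin{theorem}[Randomized gain of separable states]
\label{th:main}
For all $d_S$, $d_A$ and $H$, every separable state satisfies
\begin{equation}
\Delta E_D\le\sum_{m=1}^{d_S}\lambda_m\,(\epsilon_m-\bar\epsilon_m).
\label{eq:main}
\end{equation}
If $\rho^S$ is flat and has rank at most $d_A$, the right-hand side is the exact maximum over separable states with that marginal.
\end{theorem}

\noindent\textit{Sketch of the proof.}
For a separable state, $\Lambda_m=\sum_jX_j\proj{v_j}$. Here the $\proj{v_j}$ resolve the identity in dimension $m$, and the $X_j$ are correlated exponential random variables. There may be many more than $m$ terms, and they need not commute. We choose $m$ of the indices at random, with probability equal to the squared volume spanned by the corresponding $v_j$. The spectrum of $\Lambda_m$ is then majorized by the mean sorted list of the chosen $X_j$, which removes the noncommutativity. A scalar comparison shows that independent $X_j$ are the most favorable case. This gives $\E\Pas(\Lambda_m)\ge\sum_{l\le m}\bar\epsilon_l$, and Lemma~\ref{lem:flat} yields Eq.~\eqref{eq:main}. The full proof is in Appendix~\ref{app:main}.

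\begin{example}[State saturating the bound]
\label{ex:cc}
For $R\le\min(d_S,d_A)$ and orthonormal vectors $e_j$ of $S$, let
\begin{equation}
\xi_R=\frac1R\sum_{j=1}^R\proj{e_j}\otimes\proj j .
\end{equation}
\end{example}
\noindent The nonzero eigenvalues of $R\sigma_g$ are $R$ independent exponential variables of mean one. The $i$th largest has mean $\sum_{l=i}^R1/l$ \cite{Renyi}. Therefore
\begin{equation}
R\,\E\Pas(\sigma_g)=\sum_{i=1}^R\epsilon_i\sum_{l=i}^R\frac1l=\sum_{l=1}^R\bar\epsilon_l ,
\label{eq:cesaro}
\end{equation}
and Eq.~\eqref{eq:main} is an equality. Thus, for flat marginals, a perfect classical record is the best separable resource for all Hamiltonians at once.

\begin{corollary}[Optimal separable fraction]
\label{cor:kappa}
Every separable state satisfies $\Delta E_D\le\kappa(H)\,\Delta E_D^{\max}$, where
\begin{equation}
\kappa(H)=\max_{R:\,\epsilon_R>0}\frac{\sum_{m\le R}(\epsilon_m-\bar\epsilon_m)}{\sum_{m\le R}\epsilon_m}.
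\end{equation}
For $d_A\ge d_S$, no smaller constant is valid. Moreover,
\begin{equation}
\frac12\le\kappa(H)\le1-\frac1{d_S}.
\end{equation}
The lower value is attained whenever the gaps $\epsilon_{m+1}-\epsilon_m$ are nonincreasing. The upper value is attained when $H$ has rank one.
\end{corollary}
\begin{proof}
Insert $\lambda_m=\sum_{R\ge m}(\lambda_R-\lambda_{R+1})$ into Eq.~\eqref{eq:main} and into $\Delta E_D^{\max}$, and compare the two sums term by term in $R$. Example~\ref{ex:cc} gives optimality.

The first $R$ with $\epsilon_R>0$ contributes the ratio $1-1/R\ge1/2$, and $R=d_S$ if $H$ has rank one. The upper estimate follows from $\bar\epsilon_m\ge\epsilon_m/m$. Nonincreasing gaps give $\epsilon_i\ge\epsilon_m(i-1)/(m-1)$ for $i\le m$ and $m\ge2$, and hence $\bar\epsilon_m\ge\epsilon_m/2$.
\end{proof}

For qubits, spins in a uniform field and truncated harmonic oscillators, the factor $1/2$ of Ref.~\cite{Roy} therefore holds for all separable states and all auxiliaries. For a general spectrum it does not.

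\subsection{Exact benchmark for a qubit system}

For a qubit we can solve the optimization for every marginal. Let $H=\omega\proj1$ and $\rho^S=\frac12(\I+\mathbf r\cdot\bm\sigma)$, with $s=\|\mathbf r\|$.

\begin{theorem}[Qubit--qudit separable optimum]
\label{th:qubit}
For $d_S=2$ and every $d_A\ge2$, the largest randomized gain of a separable state with marginal $\rho^S$ is
\begin{equation}
\frac\omega2\left[\int_0^1\sqrt{s^2+(1-s^2)x^2}\,dx-s\right].
\label{eq:qubit}
\end{equation}
\end{theorem}

\noindent The proof is in Appendix~\ref{app:qubit}. For $d_A=2$, this is Theorem 5 of Ref.~\cite{Roy}. A larger auxiliary admits extreme separable states with more than two product terms, which the argument given there does not cover. Theorem~\ref{th:qubit} shows that they bring no improvement. Its proof needs no description of the extreme points.

\section{Role of entanglement:\\ unbounded advantage and fluctuations}
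\label{sec:ent}

Take $d_S=d_A=d$ and $\rho^S=\I/d$. A maximally entangled state delivers $\Delta E_D^{\max}$ without fluctuations, and Theorem~\ref{th:main} gives the exact separable optimum. Their ratio depends strongly on the spectrum. We write $h_d=\sum_{l\le d}1/l$.

\begin{example}[Advantage for three spectra]
\label{ex:spectra}
The ratio of $\Delta E_D^{\max}$ to the separable optimum is
\begin{enumerate}
\item exactly $2$ for $\epsilon_m=(m-1)\omega$;
\item exactly $(d-1)/(h_d-1)\sim d/\ln d$ for $H=\omega(\I-\proj0)$;
\item at least $\sqrt N$ for $N$ noninteracting qubits of gap $\omega$, where $d=2^N$.
\end{enumerate}
\end{example}
\noindent In the first case $\bar\epsilon_m=\epsilon_m/2$. In the second, $\epsilon_m-\bar\epsilon_m=\omega/m$ for $m\ge2$.

For the third, write the separable optimum as $d^{-1}\sum_i\epsilon_i(1-\mu_i)$, where $\mu_i$ is the mean of the $i$th largest of $d$ independent exponentials. The numbers $1-\mu_i$ sum to zero. By Jensen's inequality, their mean square is at most the variance of one exponential, which is one. The Cauchy--Schwarz inequality then bounds the optimum by the standard deviation of the spectrum, $\omega\sqrt N/2$, whereas $\Delta E_D^{\max}=\omega N/2$. Under a global random measurement, an extensive gain from this marginal thus requires entanglement.

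\subsection{Classification of states with fluctuation-free gain}

The no-go theorem of Ref.~\cite{Roy} concerns qc states. General separable states can have a positive gain with $\mathcal F_D=0$, and it is natural to ask how large that gain can be. We first extend the two-qubit classification of that work. Below, $\mathsf T_S$ denotes partial transposition on $S$.

\begin{theorem}[States with zero fluctuation]
\label{th:fluct}
(i) Let $d_A\ge3$, or let $d_S=d_A=2$. Then $\mathcal F_D=0$ if and only if there is an operator $W\ge0$ on $A$ such that $\Pas(\sigma_\psi)=\bra\psi W\ket\psi$ for all $\psi$.

(ii) Let $d_S=2$ and $d_A\ge2$. Then $\Delta E_D>0$ and $\mathcal F_D=0$ if and only if $\rho^{SA}$ equals
\begin{equation}
\I\otimes W+\proj\Psi\quad\text{or}\quad\I\otimes W+\proj\Psi^{\mathsf T_S},
\label{eq:class}
\end{equation}
with $W\ge0$ and $\Psi$ an unnormalized entangled vector. The gain is $\omega\beta$, where $\beta$ is the smaller eigenvalue of $\Tr_A\proj\Psi$.
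\end{theorem}

\noindent The proof is in Appendix~\ref{app:fluct}. It leads to a stricter benchmark when the work is required to be independent of the basis.

\begin{corollary}[Fluctuation-free separable optimum]
\label{cor:third}
For $d_S=2$ and every $d_A\ge2$, the largest gain of a separable state with marginal $\rho^S$ and $\mathcal F_D=0$ is
\begin{equation}
\frac\omega6\left(2\sqrt{1+3s^2}-1-3s\right)\le\frac13\,\Delta E_D^{\max}.
\label{eq:third}
\end{equation}
\end{corollary}
\begin{proof}
The expression in Eq.~\eqref{eq:third} is nonnegative, so we may assume a positive gain. In Eq.~\eqref{eq:class}, write $\ket\Psi=\sqrt\alpha\ket{00}+\sqrt\beta\ket{11}$ with $\alpha\ge\beta$, and put $w=\Tr W$. Changing the basis of the transposition amounts to a unitary on $S$, so we may use the Schmidt basis. The marginal has eigenvalues $\alpha+w$ and $\beta+w$. Hence $\alpha-\beta=s$ and $\alpha+\beta=1-2w$.

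A separable state and its partial transpose are both positive, so $\I\otimes W+\proj\Psi^{\mathsf T_S}\ge0$ in either case. The principal minor on $\ket{01},\ket{10}$ gives $W_{00}W_{11}\ge\alpha\beta$. Therefore
\[
w^2\ge4\alpha\beta=(1-2w)^2-s^2,
\]
which for $w\le1/2$ is equivalent to $w\ge\frac13(2-\sqrt{1+3s^2})$. Substituting in $\beta=\frac12(1-s)-w$ gives the bound.

For equality, take this smallest $w$ and $W=\frac w2(\proj0+\proj1)$. The two-qubit state $\I\otimes W+\proj\Psi$ has a positive partial transpose and is therefore separable \cite{Horodecki}. The inequality in Eq.~\eqref{eq:third} follows from $\sqrt{1+3s^2}\le1+s$.
\end{proof}

For a qubit system, demanding zero fluctuation thus raises the guaranteed advantage of entanglement from two to three. For larger systems the behavior can be very different, even with a qubit auxiliary.

\begin{example}[Separable, large gain, no fluctuation]
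\label{ex:spin}
Let $S$ be the symmetric subspace of $n-1$ qubits, so that $d_S=n$. Let $H$ have rank one, with nonzero level $\omega$, and take
\begin{equation}
\rho^{SA}=\int d\varphi\,\proj\varphi^{\otimes(n-1)}\otimes\proj\varphi ,
\end{equation}
where $\varphi$ is a uniformly random qubit state. Then $\mathcal F_D=0$ and $\Delta E_D=\frac{n-1}{n+1}\Delta E_D^{\max}$.
\end{example}
\noindent Indeed, $\rho^{SA}$ is the projector onto the symmetric subspace of $n$ qubits, divided by $n+1$. For every unit vector $\psi$, the eigenvalues of $\sigma_\psi$ are $k/[n(n+1)]$ with $k=1,\dots,n$. Hence $\Delta E_D(\Pi)=\omega/n-2\omega/[n(n+1)]$ in every basis. For $n\ge4$, this separable qudit--qubit state violates both the gain bound and the fluctuation bound that hold for qc states \cite{Roy}.

\section{Certification of entanglement\\ and its dimension using RDE}
\label{sec:cert}

A gain above Eq.~\eqref{eq:main} certifies entanglement in any dimension. The criterion needs only the spectra of $\rho^S$ and $H$.

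Consider the isotropic state, which mixes a maximally entangled state of weight $p$ with white noise. Its gain is $p\,\Delta E_D^{\max}$. With $H=\omega(\I-\proj0)$, it is detected exactly when $p>(h_d-1)/(d-1)$. The Werner state \cite{Werner} mixes the normalized antisymmetric projector, of weight $p$, with white noise. For rank-one $H$ its gain is also $p\,\Delta E_D^{\max}$, and it is detected exactly when $p>1-1/d$. These two values coincide with the projective steering thresholds \cite{Wiseman}. The second is now known to be the threshold for general measurements as well \cite{Zhang}.

For states known to be fluctuation-free, Corollary~\ref{cor:third} is stronger. A depolarized pure state of two qubits has $W=\frac w2\I$ and is entangled exactly when $w^2<4\alpha\beta$. By the proof above, this is precisely when its gain exceeds the optimum in Eq.~\eqref{eq:third}. In particular, all entangled two-qubit Werner states, $p>1/3$, are detected, while the gain alone requires $p>1/2$.

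The gain also measures how many levels are entangled. A state has Schmidt number at most $r$ if it is a mixture of pure states of Schmidt rank at most $r$ \cite{Terhal}. Define
\begin{equation}
c_r=\frac1r\left[1-4^{-r}\binom{2r}{r}\right].
\end{equation}

\begin{theorem}[Randomized gain and Schmidt number]
\label{th:schmidt}
Let $\epsilon_m=(m-1)\omega$. For all dimensions and marginals, a state of Schmidt number at most $r$ satisfies
\begin{equation}
\Delta E_D\le(1-c_r)\left(\Delta E_D^{\max}+\frac\omega2\right).
\label{eq:schmidt}
\end{equation}
If $r$ divides $d_S$ and $d_A\ge d_S$, there is such a state with $\rho^S=\I/d_S$ whose gain falls short of this bound by exactly $\frac\omega2\,4^{-r}\binom{2r}{r}\le\omega/4$.
\end{theorem}

\noindent The proof is in Appendix~\ref{app:schmidt}. For the maximally mixed marginal, $\Delta E_D^{\max}=\omega(d_S-1)/2$, so the discrepancy is negligible in high dimension. The optimal fractions of the maximal gain for Schmidt numbers $1,2,3,\dots$ then approach $\frac12,\frac{11}{16},\frac{37}{48},\dots$, and the fraction left behind decays as $1/r$.

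\section{Conclusion}
\label{sec:con}

We have bounded the randomized daemonic gain of separable states in all finite dimensions. The bound replaces each energy level by its excess over the running mean of the spectrum. It is exact for flat marginals, and it fixes the optimal separable fraction for every Hamiltonian when $d_A\ge d_S$. The factor two found for qubits \cite{Roy} persists for equally spaced levels, while other spectra make the advantage of entanglement unbounded. For a qubit system we solved the problem for every marginal and auxiliary, both with and without the requirement of zero fluctuation. For equally spaced levels, the gain also certifies the Schmidt number.

We have not determined the exact separable optimum for nonflat marginals of rank at least three, or when the rank of the marginal exceeds $d_A$. In those cases Eq.~\eqref{eq:main} is an upper bound that need not be attained. A version of Corollary~\ref{cor:third} that tolerates small fluctuations, and an extension to partially randomized measurements, also remain open.

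\onecolumngrid
\appendix

\section{Proof of Theorem \ref{th:main}}
\label{app:main}

Attainment was shown in Example~\ref{ex:cc}. For the upper bound, let $\Top_k$ denote the sum of the $k$ largest entries of a real vector, or of the $k$ largest eigenvalues of a Hermitian operator. On operators it is positively homogeneous and subadditive, by Ky Fan's maximum principle. For a vector $x$ with nonnegative entries,
\begin{equation}
\Top_k(x)=\int_0^\infty\min\{k,N_t(x)\}\,dt,\qquad N_t(x)=\#\{j:x_j>t\}.
\label{eq:layer}
\end{equation}

\subsection{Step 1: From operators to scalars}

The next lemma uses the known fact that the counts of a determinantal process are sums of independent Bernoulli variables \cite{Hough}. We derive the case needed.

\begin{lemma}
\label{lem:dpp}
Let finitely many vectors $v_j\in\mathbb C^m$ satisfy $\sum_j\proj{v_j}=\I$. Choose a random set $\mathcal I$ of $m$ indices with probability $\pi(\mathcal I)=|\det(v_j)_{j\in\mathcal I}|^2$. Then, for all $x_j\ge0$ and $1\le k\le m$,
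\begin{equation}
\Top_k\Big(\sum_jx_j\proj{v_j}\Big)\le\E_{\mathcal I}\Top_k\big((x_j)_{j\in\mathcal I}\big).
\end{equation}
\end{lemma}
\begin{proof}
The Cauchy--Binet formula gives
\[
\sum_{\mathcal I}\pi(\mathcal I)\prod_{j\in\mathcal I}z_j=\det\Big(\sum_jz_j\proj{v_j}\Big).
\]
Setting all $z_j=1$ shows that $\pi$ is a probability distribution.

For an index set $B$, let $K_B=\sum_{j\in B}\proj{v_j}$, with eigenvalues $1\ge\nu_1\ge\dots\ge\nu_m\ge0$. Setting $z_j=z$ on $B$ and $z_j=1$ elsewhere gives
\[
\E\,z^{|\mathcal I\cap B|}=\prod_{i=1}^m(1-\nu_i+\nu_iz).
\]
Thus $|\mathcal I\cap B|$ has the law of $\sum_i\zeta_i$, where the $\zeta_i$ are independent Bernoulli variables with means $\nu_i$. Since $\min\{k,\sum_i\zeta_i\}\ge\zeta_1+\dots+\zeta_k$, we obtain
\begin{equation}
\Top_k(K_B)\le\E\min\{k,|\mathcal I\cap B|\}.
\label{eq:KB}
\end{equation}
With $B_t=\{j:x_j>t\}$, we have $\sum_jx_j\proj{v_j}=\int_0^\infty K_{B_t}\,dt$. Subadditivity, Eq.~\eqref{eq:KB} and Eq.~\eqref{eq:layer} now give the claim.
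\end{proof}

\subsection{Step 2: Comparison with independent variables}

We need a scalar comparison of the kind that arises in the Mallat--Zeitouni problem \cite{Mallat,Gao}. Its case $k=1$ follows from the Gaussian correlation inequality \cite{Royen}. For real Gaussians it fails at $k=2$, by an example of van Handel reported in Ref.~\cite{Mallat}. We use the complex version only as a tool and claim no priority for it, but we include a full proof. The function $B_{\mathcal W}$ below is a standard device, known as a covariant symbol \cite{Berezin} or partial density function \cite{Ross}.

\begin{lemma}
\label{lem:scalar}
Let $\phi_1,\dots,\phi_m$ be unit vectors and $X_j=|\langle\phi_j|g\rangle|^2$. Let $Y_1,\dots,Y_m$ be independent exponentials of mean one. Then $\E\Top_k(X)\le\E\Top_k(Y)$ for $1\le k\le m$.
\end{lemma}
\begin{proof}
The case $m=1$ is trivial, so let $m\ge2$. The left-hand side depends only on the Gram matrix $G$ of the $\phi_j$, and it does so continuously. Replacing $G$ by $(1-\delta)G+\delta\I$ and letting $\delta\to0$ at the end, we may assume that the $\phi_j$ form a basis of $\mathbb C^m$ and that $g\in\mathbb C^m$.

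Let $\psi$ be a uniform unit vector of $\mathbb C^m$. Put $\ell_j(\psi)=\langle\phi_j|\psi\rangle$, $x_j=|\ell_j(\psi)|^2$ and $y_j=|\psi_j|^2$. The vector $y$ is uniform on the probability simplex. By homogeneity it suffices to compare $x$ with $y$. We have $\E N_t(x)=\E N_t(y)$ and $\min\{k,N_t\}=N_t-(N_t-k)_+$. By Eq.~\eqref{eq:layer}, it is therefore enough to prove
\begin{equation}
\E\,(N_t(x)-k)_+\ge\E\,(N_t(y)-k)_+\qquad(0<t<1).
\label{eq:count}
\end{equation}

Let $\mathcal V$ be the space of homogeneous holomorphic polynomials of degree $L$ on $\mathbb C^m$, with inner product $\langle p,q\rangle=\E[\overline{p(\psi)}q(\psi)]$ and dimension $D$. For a subspace $\mathcal W$ with orthonormal basis $\{p_i\}$ and orthogonal projector $P_{\mathcal W}$, set $B_{\mathcal W}(\psi)=D^{-1}\sum_i|p_i(\psi)|^2$. Unitary invariance gives $B_{\mathcal V}=1$, so $0\le B_{\mathcal W}\le1$. Define operators $M_j$ on $\mathcal V$ by $\langle p,M_jq\rangle=\E[\mathbf 1_{x_j>t}\,\bar pq]$. Then
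\begin{equation}
\E\,(N_t(x)-k)_+\ge\E\big[B_{\mathcal W}\,(N_t(x)-k)\big]=\frac1D\Big[\sum_j\Tr(P_{\mathcal W}M_j)-k\dim\mathcal W\Big].
\label{eq:symbol}
\end{equation}

Fix $j$, and choose orthonormal coordinates whose first coordinate is $\ell_j$. By phase invariance, the monomials in these coordinates are orthogonal eigenvectors of $M_j$. Weighting the sphere by the squared modulus of a monomial of degree $a$ in $\ell_j$ gives $x_j$ the law $\mathrm{Beta}(a+1,L-a+m-1)$. The corresponding eigenvalue is
\[
\tau_a=\Pr\big[\mathrm{Beta}(a+1,L-a+m-1)>t\big].
\]
It is nondecreasing in $a$, because the ratio of consecutive densities is an increasing function. With $\tau_{-1}=0$, we thus have
\[
M_j=\sum_{a=0}^L(\tau_a-\tau_{a-1})P_{j,a},
\]
where the coefficients are nonnegative and $P_{j,a}$ projects orthogonally onto the polynomials divisible by $\ell_j^a$.

The products $\ell_1^{\alpha_1}\cdots\ell_m^{\alpha_m}$ with $\sum_j\alpha_j=L$ form a basis of $\mathcal V$, in general not an orthogonal one. Let $\mathcal W$ be spanned by those with $\alpha$ in the set $\mathcal A=\{\alpha:\sum_j\tau_{\alpha_j}>k\}$. The trace of a product of two orthogonal projectors is at least the dimension of the intersection of their ranges. Hence
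\[
\Tr(P_{\mathcal W}P_{j,a})\ge\#\{\alpha\in\mathcal A:\alpha_j\ge a\},\qquad\text{and so}\qquad
\Tr(P_{\mathcal W}M_j)\ge\sum_{\alpha\in\mathcal A}\tau_{\alpha_j}.
\]
Equation~\eqref{eq:symbol} becomes
\begin{equation}
\E\,(N_t(x)-k)_+\ge\frac1D\sum_{\alpha}\Big(\sum_j\tau_{\alpha_j}-k\Big)_+ ,
\label{eq:lattice}
\end{equation}
where the sum runs over all $D$ multi-indices.

Now let $L\to\infty$. For uniformly chosen $\alpha$, the vector $\alpha/L$ converges in law to $y$. The beta variable above has mean $(a+1)/(L+m)$ and variance at most $1/(4L)$. By Chebyshev's inequality, $\tau_a-\mathbf 1_{a/L>t}$ tends to zero uniformly on $|a/L-t|\ge\eta$, for each $\eta>0$. Since $\Pr(y_j=t)=0$, the right-hand side of Eq.~\eqref{eq:lattice} tends to $\E(N_t(y)-k)_+$. This proves Eq.~\eqref{eq:count}.
\end{proof}

\subsection{Step 3: Bound on the passive energy}

Let $\rho^{SA}$ be separable. Then the operator in Eq.~\eqref{eq:Jm} is a finite sum $J_m=\sum_j\proj{v_j}\otimes\proj{\phi_j}$, with unit vectors $\phi_j$ and $\sum_j\proj{v_j}=P_m$. Thus $\Lambda_m=\sum_jX_j\proj{v_j}$.

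Apply Lemma~\ref{lem:dpp} on the range of $P_m$. The distribution of $\mathcal I$ does not depend on $g$, so Lemma~\ref{lem:scalar} can be applied to each fixed $\mathcal I$. We obtain
\[
\E\Top_k(\Lambda_m)\le\E\Top_k(Y_1,\dots,Y_m),\qquad\E\Tr\Lambda_m=m.
\]
Since $\Lambda_m$ has rank at most $m$, summation by parts gives
\[
\Pas(\Lambda_m)=\epsilon_m\Tr\Lambda_m-\sum_{k<m}(\epsilon_{k+1}-\epsilon_k)\Top_k(\Lambda_m).
\]
All gaps are nonnegative, so $\E\Pas(\Lambda_m)$ is at least its value for independent exponential eigenvalues. By Eq.~\eqref{eq:cesaro}, that value is $\sum_{l\le m}\bar\epsilon_l$. Lemma~\ref{lem:flat} now yields
\[
\E\Pas(\sigma_g)\ge\sum_m(\lambda_m-\lambda_{m+1})\sum_{l\le m}\bar\epsilon_l=\sum_l\lambda_l\bar\epsilon_l .
\]
Together with Lemma~\ref{lem:gauss}, this is Eq.~\eqref{eq:main}. \hfill$\square$

\section{Proof of Theorem \ref{th:qubit}}
\label{app:qubit}

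Write the separable state as
\[
\rho^{SA}=\sum_jp_j\,\tfrac12(\I+\mathbf x_j\cdot\bm\sigma)\otimes\proj{\phi_j},\qquad\|\mathbf x_j\|=1,\qquad\sum_jp_j\mathbf x_j=\mathbf r .
\]
With $X_j=|\langle\phi_j|g\rangle|^2$ and $\mathbf b=\sum_jp_jX_j\mathbf x_j$, the smaller eigenvalue of $\sigma_g$ is $\frac12(\sum_jp_jX_j-\|\mathbf b\|)$. Lemma~\ref{lem:gauss} gives
\begin{equation}
\Delta E_D=\frac\omega2\big(\E\|\mathbf b\|-s\big).
\label{eq:b}
\end{equation}
We use the following elementary fact. If $Y_1,Y_2$ are independent exponentials of mean one, then $Z=(Y_1-Y_2)/(Y_1+Y_2)$ is uniform on $[-1,1]$ and independent of $\bar Y=(Y_1+Y_2)/2$, which has mean one.

\subsection{Step 1: One component of the Bloch vector}

For real numbers $c_j$ with $a=\sum_jc_j$ and $\|c\|_1=\sum_j|c_j|$, we claim that
\begin{equation}
\E\Big|\sum_jc_jX_j\Big|\le\int_0^1\max\{|a|,\,x\|c\|_1\}\,dx .
\label{eq:1d}
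\end{equation}
If all $c_j$ have the same sign, both sides equal $|a|$. Otherwise, let $a_\pm>0$ be the total sizes of the positive and the negative coefficients. The sum is a convex combination of the variables $a_+X_i-a_-X_l$, with weights $c_i|c_l|/(a_+a_-)$ for $c_i>0>c_l$. It suffices to bound one such variable.

This variable equals $\bra gC\ket g$ with $C=a_+\proj{\phi_i}-a_-\proj{\phi_l}$. The operator $C$ has at most one positive and at most one negative eigenvalue. Its trace is $a$, and its trace norm $q$ is at most $\|c\|_1$. Diagonalizing $C$ shows that $\bra gC\ket g$ has the law of $\bar Y(a+qZ)$. Its mean modulus is
\[
\int_0^1\frac{|a+qx|+|a-qx|}{2}\,dx=\int_0^1\max\{|a|,qx\}\,dx,
\]
which is nondecreasing in $q$. This proves Eq.~\eqref{eq:1d}.

\subsection{Step 2: Averaging over components}

Put $\mathbf d_j=\mathbf x_j-\mathbf r$, so that $\sum_jp_j\mathbf d_j=0$ and $\sum_jp_j\|\mathbf d_j\|^2=1-s^2$. For a unit vector $\mathbf u\in\mathbb R^3$, apply Eq.~\eqref{eq:1d} with $c_j=p_j\,\mathbf u\cdot\mathbf x_j$ and $a=\mathbf u\cdot\mathbf r$. For $0\le x\le1$,
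\begin{equation}
\max\{|a|,\,x\|c\|_1\}\le\sum_\pm\frac{1\pm x}{2}\sum_jp_j\big|\mathbf u\cdot(x\mathbf d_j\pm\mathbf r)\big| .
\label{eq:reflect}
\end{equation}
To see this, note first that each inner sum is at least $|a|$, because the $\mathbf d_j$ have mean zero. The bound on $x\|c\|_1$ follows from the triangle inequality and the identity
\[
x\,\mathbf x_j=\frac{1+x}2(x\mathbf d_j+\mathbf r)+\frac{1-x}2(x\mathbf d_j-\mathbf r).
\]

The average of $|\mathbf u\cdot\mathbf v|$ over uniform $\mathbf u$ is $\|\mathbf v\|/2$. Averaging Eqs.~\eqref{eq:1d} and \eqref{eq:reflect} over $\mathbf u$, and then applying the Cauchy--Schwarz inequality to the sum over $j$, we find
\[
\E\|\mathbf b\|\le\int_0^1\sum_\pm\frac{1\pm x}2\sum_jp_j\|x\mathbf d_j\pm\mathbf r\|\,dx\le\int_0^1\sqrt{s^2+(1-s^2)x^2}\,dx .
\]
With Eq.~\eqref{eq:b}, this is the upper bound.

\subsection{Step 3: Attainment}

Take the state of Ref.~\cite{Roy}. It has $p_1=p_2=1/2$, orthogonal $\phi_1,\phi_2$, and $\mathbf x_{1,2}=\mathbf r\pm\mathbf d$ with $\mathbf d\perp\mathbf r$ and $\|\mathbf d\|^2=1-s^2$. Then $\mathbf b$ has the law of $\bar Y(\mathbf r+Z\mathbf d)$, and equality holds. \hfill$\square$

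\section{Proof of Theorem \ref{th:fluct}}
\label{app:fluct}

\noindent\textit{Part (i).}
The function $f(\psi)=\Pas(\sigma_\psi)$ is continuous, nonnegative and independent of the phase of $\psi$. By continuity, $\mathcal F_D=0$ means that $\sum_if(\psi_i)$ is the same for all orthonormal bases. This clearly holds if $f(\psi)=\bra\psi W\ket\psi$.

Conversely, Gleason's theorem \cite{Gleason} states that, in dimension at least three, every nonnegative function on unit vectors with the same sum over all orthonormal bases has this form with $W\ge0$. This settles $d_A\ge3$.

For two qubits, let $\mathbf n$ be the Bloch vector of $\psi$, $\mathbf a$ that of the auxiliary marginal, and $T$ the correlation matrix. Then
\[
f=\frac\omega4\big(1+\mathbf a\cdot\mathbf n-\|\mathbf r+T\mathbf n\|\big).
\]
Zero fluctuation means that $\|\mathbf r+T\mathbf n\|+\|\mathbf r-T\mathbf n\|=2c$ for a constant $c$. If $c=0$, both norms vanish. If $c>0$, the difference of their squares is $4\,\mathbf r\cdot T\mathbf n$, so $\|\mathbf r+T\mathbf n\|=c+\mathbf r\cdot T\mathbf n/c$. In either case $f$ is affine in $\mathbf n$ and nonnegative, which is the required form.

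\medskip
\noindent\textit{Part (ii), sufficiency.}
Set $\omega=1$, so that $\Pas$ is the smaller eigenvalue. For either state in Eq.~\eqref{eq:class}, $\sigma_\psi$ is $\bra\psi W\ket\psi\,\I$ plus a positive operator of rank at most one. Hence $f(\psi)=\bra\psi W\ket\psi$. In every basis the gain is $\lambda_2-\Tr W=\beta>0$.

\medskip
\noindent\textit{Part (ii), necessity.}
The argument is a version of the classical description of positive maps that preserve purity \cite{Davies}. Take $W$ from part (i), and put $\tau=\rho^{SA}-\I\otimes W$. For every $\psi$, the $2\times2$ matrix with entries $\tau_{ab}=\bra{a,\psi}\tau\ket{b,\psi}$ is positive semidefinite and singular. Therefore
\begin{equation}
\tau_{00}\,\tau_{11}=\tau_{01}\,\tau_{10}.
\label{eq:det}
\end{equation}
This remains a polynomial identity when $\psi$ and $\bar\psi$ are treated as independent variables. Each $\tau_{ab}$ is then a bilinear form, and a nonzero bilinear form is irreducible unless it has rank one.

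If $\tau=\proj v\otimes B$ for some $v$ and $B$, then $\lambda_2=\Tr W$ and the gain is zero. We may exclude this product form.

If $\tau_{00}=0$, then $\tau_{01}=0$ and $\tau$ has product form. If $\tau_{00}$ has rank at least two, it divides $\tau_{01}$ or $\tau_{10}$. These two are complex conjugates, so $\tau_{01}=z\tau_{00}$ for a constant $z$. Equation~\eqref{eq:det} then gives $\tau_{11}=|z|^2\tau_{00}$, and $\tau$ again has product form. The same reasoning applies to $\tau_{11}$.

Hence $\tau_{aa}=|\ell_a|^2$ for $a=0,1$, with nonzero linear forms $\ell_a(\psi)=\langle u_a|\psi\rangle$. Unique factorization in Eq.~\eqref{eq:det} gives $\tau_{01}=z\,\bar\ell_a\ell_b$ for some $a,b\in\{0,1\}$ and a constant $z$. If $u_0$ and $u_1$ are parallel, $\tau$ has product form, so they are linearly independent. The equality $|\tau_{01}|=|\ell_0\ell_1|$ then forces $a\ne b$ and $|z|=1$.

Absorb the phase $z$ into $u_1$, and put $\ket\Psi=\ket0\ket{u_0}+\ket1\ket{u_1}$. This vector is entangled. If $\tau_{01}=\bar\ell_0\ell_1$, then $\tau=\proj\Psi$. If $\tau_{01}=\bar\ell_1\ell_0$, then $\tau=\proj\Psi^{\mathsf T_S}$. \hfill$\square$

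\section{Proof of Theorem \ref{th:schmidt}}
\label{app:schmidt}

Set $\omega=1$. For equally spaced levels, an operator $K\ge0$ with eigenvalues $\nu_i$ has $\Pas(K)=\sum_{i<l}\min\{\nu_i,\nu_l\}$. If also $K\le\I$, then $\min\{\nu_i,\nu_l\}\ge\nu_i\nu_l$ and $\Tr K^2\le\Tr K$, so
\begin{equation}
\Pas(K)\ge\tfrac12\big[(\Tr K)^2-\Tr K\big].
\label{eq:pairs}
\end{equation}

Let $\Gamma,\Gamma'$ be independent sums of $r$ independent exponentials of mean one, and put $Q(t)=\Pr(\Gamma>t)$. The ratio $V=\Gamma/(\Gamma+\Gamma')$ has the law $\mathrm{Beta}(r,r)$ and is independent of the sum. Direct integration gives $\E|2V-1|=4^{-r}\binom{2r}r$. Therefore
\begin{equation}
\int_0^\infty Q\,dt=r,\qquad\int_0^\infty Q^2\,dt=\E\min\{\Gamma,\Gamma'\}=r-r\,\E|2V-1|=r^2c_r .
\label{eq:Q}
\end{equation}

\subsection{Step 1: Upper bound}

By Lemma~\ref{lem:gauss}, we may assume $d_A\ge r$. Write $J_m=\sum_j\proj{\Psi_j}$ as a finite sum, with each $\Psi_j$ of Schmidt rank at most $r$. The operators $C_j=\Tr_A\proj{\Psi_j}$ sum to $P_m$.

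For each $j$, choose an $r$-dimensional subspace of $A$ that contains the auxiliary support of $\Psi_j$. Write the projection of $g$ onto it as $\sqrt{\Gamma_j}\,\hat g_j$. Here $\Gamma_j$ has the law of $\Gamma$, and $\hat g_j$ is a uniform unit vector of the subspace, independent of $\Gamma_j$. The vector $\ket{y_j}=\langle\hat g_j|\Psi_j\rangle$ of $S$ satisfies
\[
\proj{y_j}\le C_j,\qquad\E\proj{y_j}=C_j/r .
\]
The first relation follows by completing $\hat g_j$ to an orthonormal basis. We now have
\[
\Lambda_m=\sum_j\Gamma_j\proj{y_j}=\int_0^\infty K_t\,dt,\qquad K_t=\sum_{j:\,\Gamma_j>t}\proj{y_j}.
\]
These operators obey $0\le K_t\le P_m$ and $\E\Tr K_t=mQ(t)/r$. Superadditivity, Eq.~\eqref{eq:pairs}, Jensen's inequality and Eq.~\eqref{eq:Q} give
\[
\E\Pas(\Lambda_m)\ge\frac12\int_0^\infty\left[\frac{m^2Q^2}{r^2}-\frac{mQ}{r}\right]dt=\frac{c_rm^2-m}{2}.
\]
By Lemma~\ref{lem:flat} and summation by parts,
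\[
\E\Pas(\sigma_g)\ge\sum_m\lambda_m\,\frac{c_r(2m-1)-1}{2}=c_r\Pas(\rho^S)-\frac{1-c_r}{2}.
\]
Lemma~\ref{lem:gauss} turns this into Eq.~\eqref{eq:schmidt}.

\subsection{Step 2: Sharpness}

Let $n=d_S=qr$. Divide $S$, and an $n$-dimensional subspace of $A$, into $q$ orthogonal blocks of dimension $r$. Take the uniform mixture of $q$ maximally entangled states, one on each pair of corresponding blocks. Its Schmidt number is at most $r$, and its marginal is $\I/n$.

The nonzero eigenvalues of $n\sigma_g$ are $q$ independent copies of $\Gamma$. Hence
\[
\E\Pas(\sigma_g)=\frac1n\binom q2r^2c_r=\frac{c_r(n-r)}2,\qquad\Delta E_D=\frac{n-1-c_r(n-r)}{2}.
\]
For this marginal, the bound in Eq.~\eqref{eq:schmidt} is $(1-c_r)n/2$. The difference is $(1-rc_r)/2=\frac12\,4^{-r}\binom{2r}r$, which is at most $1/4$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Allahverdyan} A.~E. Allahverdyan, R. Balian, and Th.~M. Nieuwenhuizen, Europhys. Lett. \textbf{67}, 565 (2004).
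\bibitem{Perarnau} M. Perarnau-Llobet, K.~V. Hovhannisyan, M. Huber, P. Skrzypczyk, N. Brunner, and A. Ac\'in, Phys. Rev. X \textbf{5}, 041011 (2015).
\bibitem{Alimuddin} M. Alimuddin, T. Guha, and P. Parashar, Phys. Rev. A \textbf{99}, 052320 (2019).
\bibitem{Francica} G. Francica, J. Goold, F. Plastina, and M. Paternostro, npj Quantum Inf. \textbf{3}, 12 (2017).
\bibitem{Bernards} F. Bernards, M. Kleinmann, O. G\"uhne, and M. Paternostro, Entropy \textbf{21}, 771 (2019).
\bibitem{Roy} S. Roy, P. Halder, T. Guha, and H. Jeong, \emph{Entanglement-enhanced fluctuation-free daemonic ergotropy with random measurements}, arXiv:2608.23372 (2026).
\bibitem{Ruskai} M.~B. Ruskai, Rev. Math. Phys. \textbf{15}, 643 (2003).
\bibitem{Beyer} K. Beyer, K. Luoma, and W.~T. Strunz, Phys. Rev. Lett. \textbf{123}, 250606 (2019).
\bibitem{Biswas} T. Biswas, C. Datta, and L.~P. Garc\'ia-Pintos, \emph{Quantum thermodynamic advantage in work extraction from steerable quantum correlations}, arXiv:2502.15045 (2025).
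\bibitem{Imai} S. Imai, O. G\"uhne, and S. Nimmrichter, Phys. Rev. A \textbf{107}, 022215 (2023).
\bibitem{Vigneshwar} B. Vigneshwar, F. Khan, and R. Sankaranarayanan, \emph{Purity and bound energy in ancilla-assisted work extraction}, arXiv:2606.19945 (2026).
\bibitem{Renyi} A. R\'enyi, Acta Math. Acad. Sci. Hungar. \textbf{4}, 191 (1953).
\bibitem{Horodecki} M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Lett. A \textbf{223}, 1 (1996).
\bibitem{Werner} R.~F. Werner, Phys. Rev. A \textbf{40}, 4277 (1989).
\bibitem{Wiseman} H.~M. Wiseman, S.~J. Jones, and A.~C. Doherty, Phys. Rev. Lett. \textbf{98}, 140402 (2007).
\bibitem{Zhang} Y.-X. Zhang and J.-L. Chen, \emph{Exact POVM steering bound for high-dimensional Werner states}, arXiv:2612.03902 (2026).
\bibitem{Terhal} B.~M. Terhal and P. Horodecki, Phys. Rev. A \textbf{61}, 040301(R) (2000).
\bibitem{Hough} J.~B. Hough, M. Krishnapur, Y. Peres, and B. Vir\'ag, Probab. Surv. \textbf{3}, 206 (2006).
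\bibitem{Mallat} S. Mallat and O. Zeitouni, \emph{A conjecture concerning optimality of the Karhunen--Lo\`eve basis in nonlinear reconstruction}, arXiv:1109.0489 (2011).
\bibitem{Gao} M. Gao, Z. Ji, and C. Liu, \emph{A correlation-gap bound for nonlinear Gaussian PCA}, arXiv:2607.15035 (2026).
\bibitem{Royen} T. Royen, Far East J. Theor. Stat. \textbf{48}, 139 (2014).
\bibitem{Berezin} F.~A. Berezin, Math. USSR Izv. \textbf{6}, 1117 (1972).
\bibitem{Ross} J. Ross and M. Singer, J. Geom. Anal. \textbf{27}, 1803 (2017).
\bibitem{Gleason} A.~M. Gleason, J. Math. Mech. \textbf{6}, 885 (1957).
\bibitem{Davies} E.~B. Davies, \emph{Quantum Theory of Open Systems} (Academic Press, London, 1976).
\end{thebibliography}

\end{document}
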